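\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corl}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newcommand{\IF}{\mathcal{IF}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\overline{\Gamma}^*}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\rank}{\operatorname{rank}}
\allowdisplaybreaks

\begin{document}
\title{Interference Networks with No CSIT:\\ The Degrees-of-Freedom Region of Every Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degrees-of-freedom (DoF) region of every partially-connected $K$-user interference network with i.i.d.\ fading in which the transmitters know only the topology. The region is described by a time-sharing vector and one almost entropic polymatroid per transmitter, subject to explicit linear constraints. If each transmitter reaches at most four receivers, the description reduces to a linear program and linear schemes are optimal. For general topologies the entropic cone cannot be avoided: the region need not be a polytope, nonlinear codes can beat all linear schemes, and it is undecidable whether the symmetric DoF reaches a given rational number.
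\end{abstract}

\section{Introduction}
In a wireless network, the pattern of strong and weak links is much easier to learn than the gains of those links. It is therefore natural to ask how well interference can be managed when this pattern is the only channel state information at the transmitters (CSIT). When the gains stay constant for long enough, Jafar \cite{jafar} related the question to index coding. We consider the fast fading model of Naderializadeh and Avestimehr \cite{na}, in which all gains are drawn afresh in every time slot.

For this model, \cite{na} gave outer bounds on the symmetric DoF based on generators and fractional generators, and an inner bound based on structured repetition coding. The bounds meet for most of the 6-user networks examined there, but two networks were singled out for which they give only $\frac49\le d_{sym}\le\frac12$. Gou et al.\ \cite{gou} found a sufficient condition for $d_{sym}\ge\frac12$. Naderializadeh, El Gamal and Avestimehr \cite{nea} applied the matroid union theorem to linear schemes and obtained the linear symmetric DoF of a class of topologies.

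The closest earlier converse is that of Davoodi and Jafar \cite{dj}, who also allow correlated gains and finite precision CSIT. They derive an upper bound on $d_{sym}$ from any odd cycle in a graph associated with the topology. Their bound gives $\frac49$ for the two networks of \cite{na} and decides when $\frac12$ is achievable. To our knowledge, no matching bounds were known for arbitrary topologies, and it was not known whether linear schemes are always optimal.

In this paper we characterize the whole DoF region for every topology (Corollary \ref{main}). An optimal scheme has a simple form. Each receiver listens to a fixed subset of the time slots and decodes everything that reaches it in those slots. Each transmitter chooses only how the contents of different slots depend on one another. The main step of the converse is a formula for the mutual information across a fading multiple access channel with arbitrary independent codebooks, exact up to $n\,o(\log P)$ (Lemma \ref{formula}).

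We then ask how explicit the answer can be made. If every transmitter reaches at most four receivers, its own included, the region is given by a linear program for rate splitting (Theorem \ref{lp}). This covers all networks with $K\le4$, and the program is no longer exact when four is replaced by five (Proposition \ref{five}). In general, a cross-section of the almost entropic cone on any number of variables occurs as a slice of some DoF region (Theorem \ref{univ}). It follows that linear schemes, structured repetition coding among them, can be strictly suboptimal. By a theorem of Yashfe \cite{yashfe}, it also follows that no algorithm decides whether $d_{sym}\ge 1/N$ (Corollary \ref{hard}).

\noindent\textbf{Other Related Works.}
Lemma \ref{formula} is an information-theoretic counterpart of the rank formula behind \cite{nea}. Its lower bound rests on the collision estimate of the aligned image sets method \cite{ais}, and partitions into power levels are used in \cite{sumset}. Passing from pointwise information densities to an entropy vector is a uniformization argument of the kind found in \cite{hrsv,alon}. Our codes use superposition and rate splitting in the spirit of \cite{hk}. For wired network coding, rate regions were expressed through entropy functions in \cite{yyz}, and matroids and entropy functions were encoded into networks in \cite{dfz,cg}. Section \ref{encode} follows that plan, with a different construction, since here all constraints must be imposed through interference.

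Section \ref{model} sets up the problem. Sections \ref{outer} and \ref{inner} prove the outer and inner bounds. Section \ref{classes} evaluates the region for two classes of networks, and Section \ref{conc} lists open questions.

\section{Problem Formulation and Notations}\label{model}
We use the model of \cite{na}. The topology is a matrix $\mathbf M\in\{0,1\}^{K\times K}$ with unit diagonal, where $\mathbf M_{ij}=1$ means that receiver $j$ hears transmitter $i$. Put
\[
\N_j=\{i:\mathbf M_{ij}=1\},\qquad \IF_j=\N_j\setminus\{j\},\qquad \mathcal O_i=\{j\ne i:\mathbf M_{ij}=1\}.
\]
The maximum transmitter degree is $\Delta_T=1+\max_i|\mathcal O_i|$. In slot $t$, receiver $j$ observes
\[
Y_j[t]=\sum_{i\in\N_j}g_{ij}[t]X_i[t]+Z_j[t],
\]
with independent $\mathcal{CN}(0,1)$ noise. The gains are i.i.d.\ over links and time, have a density $f_G$ on $\mathbb C$, and satisfy $\E|g|^2<\infty$. The other regularity conditions of \cite{na} are not needed. We write $\G$ for the collection of all gains.

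The messages $W_i\in[1:2^{nR_i}]$ are independent and uniform. The codeword $X_i^n$ is a function of $W_i$ alone, with $\E\|X_i^n\|^2\le nP$. Receiver $j$ knows its incoming gains and must recover $W_j$ with error probability tending to zero as $n\to\infty$. The DoF region $\D$ is the closure of the set of limits $\mathbf d=\lim_{P\to\infty}(R_1,\dots,R_K)/\log P$ of achievable rates, and $d_{sym}=\max\{d:(d,\dots,d)\in\D\}$. Logarithms are to base 2.

A \emph{linear scheme} sends $X_i^n=\mathbf V_i\mathbf s_i$ for fixed matrices $\mathbf V_i\in\mathbb C^{n\times m_i}$, such that for almost all gains the noiseless output of receiver $j$ determines $\mathbf s_j$. The closure of the set of tuples $(m_1/n,\dots,m_K/n)$ obtained in this way is $\D_{lin}$. Structured repetition coding is a linear scheme.

A \emph{polymatroid} on a finite set $\Omega$ is a monotone submodular function $h:2^\Omega\to\mathbb R$ with $h(\emptyset)=0$. We write $h(T|S)=h(T\cup S)-h(S)$, and $\lambda(S)=\sum_{\omega\in S}\lambda(\omega)$ for a vector $\lambda$. We use four closed convex cones:
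\begin{itemize}
\item $\Gamma$, the cone of all polymatroids;
\item $\Ent$, the \emph{almost entropic} cone \cite{zy}, which is the closure of the set of functions $S\mapsto H((U_\omega)_{\omega\in S})$ with finite-valued $U_\omega$;
\item $\Lambda$, the closed conic hull of the functions $S\mapsto\dim\sum_{\omega\in S}L_\omega$ for complex subspaces $L_\omega$;
\item $\Cov$, the cone of coverage functions $S\mapsto\mu(\bigcup_{\omega\in S}P_\omega)$, where the $P_\omega$ are subsets of a finite set with positive weights $\mu$.
\end{itemize}
Both $\Ent$ and $\Lambda$ contain $\Cov$ and lie in $\Gamma$. Each cone is closed under \emph{grouping}: if $h$ lies in it and $C_e\subseteq\Omega$ for $e\in E$, then so does $F\mapsto h(\bigcup_{e\in F}C_e)$. Below, $\mathcal C$ denotes any one of the four. We also need two classical facts.

\emph{(F1) Rado's theorem} \cite{rado,lovasz}. Let $F_1,\dots,F_n$ be subspaces of a finite-dimensional complex space. For all $(v_t)\in\prod_tF_t$ outside a proper algebraic subset, the span of the $v_t$ has dimension $\min_{T\subseteq[1:n]}\big(n-|T|+\dim\sum_{t\in T}F_t\big)$.

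\emph{(F2) Polymatroid polytopes} \cite[Ch.~44]{schrijver}. For a polymatroid $f$ on $\Omega$, let $\mathcal P(f)=\{b\ge0:b(S)\le f(S)\ \forall S\}$. Then $\mathcal P(f+f')=\mathcal P(f)+\mathcal P(f')$. Moreover, for $\lambda\ge0$,
\[
\max\{b(\Omega):b\in\mathcal P(f),\ b\le\lambda\}=\min_S\big(f(S)+\lambda(\Omega\setminus S)\big).
\]

\section{Outer Bound on the DoF Region}\label{outer}
We begin with an example of the kind of scheme that the outer bound describes.

\begin{ex}\label{ring}
Let $p\ge3$ be odd and $q\ge2$. Take $p$ groups of $q$ users, indexed by $v\in\mathbb Z_p$. Each receiver in group $v$ hears its own transmitter and all transmitters of group $v+1$. We claim that
\begin{equation}\label{ringvalue}
d_{sym}=\frac{p-1}{2p}+\frac1{p(q+1)}.
\end{equation}
For achievability, divide time into $p$ equal classes $\omega\in\mathbb Z_p$. Group $v$ listens to class $\omega$ if $v-\omega\in\{0,2,\dots,p-1\}$, so that $v$ is the only class to which groups $v$ and $v-1$ both listen. Each user of group $v$ sends private data in the $\frac{p-1}2$ classes other than $v$ to which it listens. It also sends one common message of $\frac1{p(q+1)}$ DoF, in class $v$ and again in class $v-1$. In class $v$, its receiver sees $q+1$ common messages and decodes them all. It can then cancel the interference in class $v+1$, and its other classes are clean. The converse is given in Example \ref{ring2}.
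\end{ex}

In this example each receiver decodes all that it hears during its listening time. The next definition records the conditions for doing so.

\begin{defi}\label{config}
A \emph{$\mathcal C$-configuration} for $\mathbf d\in\mathbb R_{\ge0}^K$ consists of a finite set $\Omega$, a probability vector $\lambda$ on $\Omega$, \emph{listening sets} $\T_1,\dots,\T_K\subseteq\Omega$, and polymatroids $h_1,\dots,h_K\in\mathcal C$ on $\Omega$, such that for every $j$
\begin{align}
h_j(\T_j)&\ge d_j,\label{c1}\\
\sum_{i\in\N_j}h_i(\T_j|S)&\le\lambda(\T_j\setminus S)\qquad\forall S\subseteq\T_j.\label{c2}
\end{align}
The set of tuples $\mathbf d$ that have a $\mathcal C$-configuration is denoted by $\R(\mathcal C)$.
\end{defi}

Here $\Omega$ is a set of slot classes, $\lambda$ gives their durations, and $h_i(S)$ measures the information that transmitter $i$ places in the classes $S$. We will use three simple observations.
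\begin{itemize}
\item By submodularity, (\ref{c2}) extends to all $S\subseteq\Omega$. Together with (\ref{c1}), this gives
\begin{equation}\label{c3}
h_j(S)\ge d_j-\lambda(\T_j\setminus S)\qquad\forall S\subseteq\Omega.
\end{equation}
\item A point $\omega$ with $\lambda(\omega)=0$ can be deleted, since (\ref{c2}) gives $h_i(\T_j\setminus\{\omega\})=h_i(\T_j)$ for $i\in\N_j$.
\item Grouping the points that have the same listeners, we may always take $\Omega=2^{[1:K]}$ and $\T_j=\{A:j\in A\}$. Replacing $h_i(S)$ by $h_i(S\cap\bigcup_{j:i\in\N_j}\T_j)$, we may also assume $h_i\le K$. Hence $\R(\mathcal C)$ is compact and has a description of fixed finite dimension.
\end{itemize}

\begin{theo}\label{conv}
For every topology, $\D_{lin}\subseteq\R(\Lambda)$ and $\D\subseteq\R(\Ent)$.
\end{theo}

The linear case is short and guides the general one, so we treat it first.

\begin{proof}[Proof of Theorem \ref{conv}, linear schemes]
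Let $r_i(T)$ be the rank of the rows of $\mathbf V_i$ indexed by $T$. For $I\subseteq\N_j$, row $t$ of the matrix $[\operatorname{diag}(g_{ij}^n)\mathbf V_i]_{i\in I}$ is a generic vector in the direct sum of the spans of the $t$-th rows of the $\mathbf V_i$. By (F1), the rank of this matrix is almost surely
\begin{equation}\label{linrank}
F_I=\min_{T\subseteq[1:n]}\Big(n-|T|+\sum_{i\in I}r_i(T)\Big).
\end{equation}
Decodability means $F_{\N_j}=F_{\IF_j}+m_j$. Let $\T_j$ attain the minimum for $\IF_j$. Then, for all $S$,
\[
n-|S|+\sum_{i\in\N_j}r_i(S)\ge m_j+n-|\T_j|+\sum_{i\in\IF_j}r_i(\T_j).
\]
Taking $S=\T_j$ gives $r_j(\T_j)=m_j$. The display is then (\ref{c2}) for $\Omega=[1:n]$, uniform $\lambda$, and $h_i=r_i/n$.
\end{proof}

For general codes we need a substitute for (\ref{linrank}). Fix an integer $L\ge1$. For $\ell\in[1:L]$, partition $\mathbb C$ into the half-open squares of the standard grid with side $2^{L-\ell}$. For $\ell=0$, use the trivial partition $\{\mathbb C\}$. These partitions are nested. A \emph{resolution} is a vector $a\in[0:L]^n$, and $|a|=\sum_ta_t$. It defines a partition of $\mathbb C^n$ that uses level $a_t$ in coordinate $t$. Let $Q_a(x)$ be the cell containing $x$. If $p_i$ is the law of $X_i^n$, define the random variables
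\[
\imath_i(a)=-\log p_i\big(Q_a(X_i^n)\big),\qquad
F_I=\min_a\Big(2(nL-|a|)+\sum_{i\in I}\imath_i(a)\Big).
\]
The minimizing resolution may depend on the transmitted codewords. The following lemma is proved in Appendix \ref{apxA}.

\begin{lem}\label{formula}
There is a function $\theta(L)=o(L)$, depending only on $K$ and $f_G$, with the following property. Let $X_i^n$, $i\in I\subseteq[1:K]$, be independent and finite-valued, with $\E\|X_i^n\|^2\le n4^L$. Let $Y[t]=\sum_{i\in I}g_i[t]X_i[t]+Z[t]$, with gains and noise as in Section \ref{model}. Then, for every $n$,
\[
\big|I(X_I^n;Y^n|\G)-\E F_I\big|\le n\theta(L).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{conv}, general codes]
Since $\R(\Ent)$ is closed, it suffices to treat a limit $\mathbf d$ of normalized achievable rates. Fix $P$, put $L=\lceil\frac12\log P\rceil$, and take a sequence of codes with vanishing error probability.

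\emph{Step 1: Listening levels.} By Fano's inequality, the chain rule and Lemma \ref{formula},
\[
nR_j-n\epsilon_n\le I(X_{\N_j}^n;Y_j^n|\G)-I(X^n_{\IF_j};Y_j^n|X_j^n,\G)\le\E[F_{\N_j}-F_{\IF_j}]+2n\theta(L),
\]
where $\epsilon_n\to0$. Let $a^j$ be a resolution attaining $F_{\IF_j}$, and put $\delta_j=nR_j+F_{\IF_j}-F_{\N_j}$. Every codeword has probability at least $2^{-nR_j}$, so $0\le\imath_j(a)\le nR_j$ for all $a$. Hence $F_{\N_j}\le F_{\IF_j}+nR_j$, that is, $\delta_j\ge0$. By Markov's inequality, with probability at least $\frac12$,
\begin{equation}\label{good}
\max_j\delta_j\le\delta:=2Kn(\epsilon_n+2\theta(L)).
\end{equation}
On this event, every resolution $b$ satisfies
\[
2(nL-|b|)+\sum_{i\in\N_j}\imath_i(b)\ge F_{\N_j}\ge nR_j+2(nL-|a^j|)+\sum_{i\in\IF_j}\imath_i(a^j)-\delta.
\]
Taking $b=a^j$ gives the first inequality below, and $nR_j\ge\imath_j(a^j)$ gives the second:
\begin{equation}\label{pointwise}
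\imath_j(a^j)\ge nR_j-\delta,\qquad \sum_{i\in\N_j}\big(\imath_i(a^j)-\imath_i(b)\big)\le2(|a^j|-|b|)+\delta.
\end{equation}

\emph{Step 2: Slot classes.} Let $\Omega=2^{[1:K]}$ and $\T_j=\{A:j\in A\}$. Given $\mathbf a=(a^1,\dots,a^K)$, the \emph{class} of a pair $(t,\ell)\in[1:n]\times[1:L]$ is $\{j:\ell\le a^j_t\}$. Let $\lambda(A)$ be the fraction of pairs of class $A$. For $S\subseteq\Omega$, define the resolution
\[
a(S)_t=\max_{A\in S}\ \min_{j\in A}\ a^j_t,
\]
where an empty minimum is $L$ and an empty maximum is $0$. A pair whose class lies in $S$ has $\ell\le a(S)_t$. Therefore
\begin{equation}\label{sizes}
|a(S)|\ge nL\lambda(S),\qquad a(\T_j)=a^j,\qquad |a^j|=nL\lambda(\T_j).
\end{equation}

\emph{Step 3: Uniformization.} The \emph{profile} of a codeword of user $i$, relative to $\mathbf a$, is the list of integers $\pi_i(S)=\lfloor\imath_i(a(S))\rfloor$, $S\subseteq\Omega$. For fixed $P$, the tuple $(\mathbf a,\pi_1,\dots,\pi_K)$ takes at most $(L+1)^{nK}n^{O(1)}$ values. So some value occurs together with (\ref{good}) with probability at least $2^{-\tau}$, where
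\[
\tau=nK\log(L+1)+O(\log n).
\]
Fix this value, and fix one tuple of codewords that produces it and satisfies (\ref{good}). Let $\mathcal X_i$ be the set of codewords of user $i$ that have profile $\pi_i$ relative to the fixed $\mathbf a$. Then $p_i(\mathcal X_i)\ge2^{-\tau}$.

Let $\tilde X_i$ have the law $p_i$ conditioned on $\mathcal X_i$, and put $U_{i,A}=Q_{a(\{A\})}(\tilde X_i)$. Since the partitions are nested, $U_{i,S}=(U_{i,A})_{A\in S}$ is equivalent to $Q_{a(S)}(\tilde X_i)$. Each cell of resolution $a(S)$ that meets $\mathcal X_i$ has $p_i$-mass in $(2^{-\pi_i(S)-1},2^{-\pi_i(S)}]$. Thus there are at most $2^{\pi_i(S)+1}$ such cells, and each has conditional probability at most $2^{\tau-\pi_i(S)}$. At the fixed codewords, this yields
\begin{equation}\label{unif}
\big|H(U_{i,S})-\imath_i(a(S))\big|\le\tau+1.
\end{equation}

\emph{Step 4: The limit.} The functions $h_i(S)=H(U_{i,S})/(2nL)$ lie in $\Ent$ and are bounded by $R_i/(2L)$. Apply (\ref{pointwise}) with $b=a(S)$, and use (\ref{sizes}) and (\ref{unif}). This shows that (\ref{c1}), with $R_j/(2L)$ in place of $d_j$, and (\ref{c2}) hold up to an additive error of
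\[
\frac{\delta+2K(\tau+1)}{2nL}.
\]
The error vanishes as $n\to\infty$ and then $P\to\infty$, while $R_j/(2L)\to d_j$. A subsequential limit of $(\lambda,h_1,\dots,h_K)$ is an $\Ent$-configuration for $\mathbf d$.
\end{proof}

\begin{ex}\label{ring2}
We complete Example \ref{ring}. Take a configuration for $(d,\dots,d)$ and choose a user $j_v$ from each group, independently and uniformly. Inequality (\ref{c2}) with $S=\emptyset$ and inequality (\ref{c3}) give
\[
d+q\,\E h_{j_{v+1}}(\T_{j_v})\le\E\lambda(\T_{j_v}),\qquad d-\E h_{j_v}(\T_{j_{v-1}})\le\E\lambda(\T_{j_v}\setminus\T_{j_{v-1}}).
\]
Add the first to $q$ times the second and sum over $v$. The terms in $h$ cancel, leaving
\[
p(q+1)d\le\max_{A\subseteq\mathbb Z_p}\big(|A|+qk(A)\big),\qquad k(A)=|\{v\in A:v-1\notin A\}|.
\]
Since $k(A)\le\min(|A|,p-|A|)$, we have $k(A)\le\frac{p-1}2$, and the maximum is at most $p+(q-1)\frac{p-1}2$. This proves (\ref{ringvalue}). The odd-cycle bound of \cite{dj} is $\frac12-\frac1{6p}$ for these networks. It equals (\ref{ringvalue}) for $q=2$ and is strictly larger for every $q\ge3$.
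\end{ex}

\section{Inner Bounds on the DoF Region}\label{inner}
\subsection{Superposition Coding and Linear Coding}
We now turn every configuration into a code.

\begin{theo}\label{ach}
For every topology, $\R(\Ent)\subseteq\D$ and $\R(\Lambda)\subseteq\D_{lin}$.
\end{theo}

\begin{proof}
Take a configuration for $\mathbf d$ with $\lambda>0$. Multiplying all $h_i$ by $1-\eta$ makes (\ref{c2}) strict for every $S\subsetneq\T_j$, and strictness survives small perturbations. Since $\D$ and $\D_{lin}$ are closed, we may assume that (\ref{c2}) is strict and that the $h_i$ belong to convenient dense subsets of the cones.

\emph{General codes.} Assume $h_i(S)=H(U_{i,S})$, where $(U_{i,\omega})_{\omega\in\Omega}$ has a rational distribution on a finite set. Let $m$ be a large multiple of the denominators, and let $\mathcal U_i$ be the set of sequences of length $m$ whose joint type is this distribution. The message set of user $i$ is the projection of $\mathcal U_i$ onto the coordinates in $\T_i$. It has size $2^{mh_i(\T_i)-O(\log m)}$. Extend each message in a fixed way to some $u_i=(u_{i,\omega})_\omega\in\mathcal U_i$.

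Let $g_*[t]$ be the smallest magnitude of a link gain in slot $t$, and put
\[
\gamma=\E\log^+(Pg_*^2/4).
\]
This is finite, and Fatou's lemma gives $\liminf_{P\to\infty}\gamma/\log P\ge1$. Allocate $n_\omega=\lceil m\lambda(\omega)/(\gamma-1)\rceil$ slots to class $\omega$. For each $i$, each $\omega$ and each possible value of $u_{i,\omega}$, draw a codeword of length $n_\omega$, with all symbols independent and uniform on the disc $|x|^2\le P$. In class $\omega$, transmitter $i$ sends the codeword of $u_{i,\omega}$. Receiver $j$ decodes $(u_{i,\T_j})_{i\in\N_j}$ by minimum distance, using only the classes in $\T_j$.

By the law of large numbers, with probability tending to one as $m\to\infty$,
\[
\sum_{t\text{ in class }\omega}\log^+(Pg_*[t]^2/4)\ge m\lambda(\omega)\qquad\forall\omega.
\]
Fix such gains and the transmitted messages. For a competing tuple, let $S\subsetneq\T_j$ be the set of classes in which it agrees with the true tuple for all $i\in\N_j$. By the size bound for conditional type classes, at most $2^{m\sum_{i\in\N_j}h_i(\T_j|S)}$ competitors have a given $S$.

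Given the codebooks, a competitor is preferred with probability at most $\prod_te^{-|z_t|^2/4}$, where $z_t$ is the difference of the two noiseless outputs. In a slot whose class lies in $\T_j\setminus S$, the difference $z_t$ contains a symbol that is independent of all its other terms. So $z_t$ has density at most $1/(\pi Pg_*[t]^2)$, and
\[
\E e^{-|z_t|^2/4}\le\min\{1,4/(Pg_*[t]^2)\}.
\]
The slots are independent, so the average pairwise error probability is at most $2^{-m\lambda(\T_j\setminus S)}$. As (\ref{c2}) is strict, the union bound tends to zero. Hence the rates $(\gamma-1)h_j(\T_j)$ are achievable, and $\mathbf d\in\D$.

\emph{Linear schemes.} Taking direct sums, assume $h_i(S)=\frac1n\dim L_{i,S}$, where $L_{i,S}=\sum_{\omega\in S}L_{i,\omega}$ and the $L_{i,\omega}$ are spaces of linear functionals of a vector $\mathbf s_i$. Here $n$ can be taken so large that (\ref{c2}) still holds with $\lambda(\omega)$ replaced by $\lfloor n\lambda(\omega)\rfloor/n$. Allocate $\lfloor n\lambda(\omega)\rfloor$ slots to class $\omega$. In each of them, transmitter $i$ sends the value of a generic functional from $L_{i,\omega}$.

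If all gains equal one, receiver $j$ observes a generic element of $\bigoplus_{i\in\N_j}L_{i,\omega}$ in each slot of class $\omega$. The minimum in (F1) is attained on a union of classes. So (\ref{c2}) shows that the observations in $\T_j$ span $\bigoplus_{i\in\N_j}L_{i,\T_j}$. Fix functionals for which this holds at all receivers. It then holds for almost all gains, because a suitable minor is a nonzero polynomial in the gains. Receiver $j$ thus learns every functional in $L_{j,\T_j}$. Finally, restrict $\mathbf s_j$ to a subspace of dimension $nh_j(\T_j)$ on which these functionals determine it.
\end{proof}

Theorems \ref{conv} and \ref{ach} together give our main result.

\begin{corl}\label{main}
For every $K$-user interference network with no CSIT,
\[
\D=\R(\Ent)\qquad\text{and}\qquad\D_{lin}=\R(\Lambda).
\]
In particular, $d_{sym}$ is the largest $d$ for which $(d,\dots,d)$ has an $\Ent$-configuration.
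\end{corl}

Thus the region does not depend on $f_G$. Relaxing $\Ent$ to $\Gamma$ gives an outer bound $\R(\Gamma)$ that is a finite linear program.

\subsection{Rate Splitting}
For an inner bound of the same kind, split message $i$ into parts indexed by $B\subseteq\mathcal O_i$. Part $(i,B)$ is decoded by the receivers in $B\cup\{i\}$, and is sent only when no receiver in $\mathcal O_i\setminus B$ is listening.

\begin{defi}\label{split}
The region $\R_{split}$ consists of all $\mathbf d\ge0$ for which there are a probability vector $\lambda$ on $2^{[1:K]}$, rates $r_{i,B}\ge0$, and allocations $y^j_{i,B}(A)\ge0$ for $j\in B\cup\{i\}$, with the following properties. The allocation $y^j_{i,B}(A)$ is zero unless $j\in A$ and $A\cap\mathcal O_i\subseteq B$, and for all indices
\[
d_i\le\sum_Br_{i,B},\qquad r_{i,B}\le\sum_Ay^j_{i,B}(A),\qquad\sum_{i,B}y^j_{i,B}(A)\le\lambda(A).
\]
\end{defi}

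Given a solution, let $h_i(S)$ be the sum of $r_{i,B}$ over those $B$ for which some $A\in S$ has $A\cap\mathcal O_i\subseteq B$. This is a coverage function, and (\ref{c1}) holds with $\T_j=\{A:j\in A\}$. If part $(i,B)$ is counted in $h_i(\T_j)$ but not in $h_i(S)$, where $i\in\N_j$, then $j\in B\cup\{i\}$ and $y^j_{i,B}$ is supported on $\T_j\setminus S$. This gives (\ref{c2}). Hence
\begin{equation}\label{chain}
\R_{split}\subseteq\R(\Cov)\subseteq\D\cap\D_{lin},\qquad \D\cup\D_{lin}\subseteq\R(\Gamma).
\end{equation}

\section{Analysis of Two Classes of Networks}\label{classes}
\subsection{Networks with Transmitter Degree at Most Four}
\begin{theo}\label{lp}
If $\Delta_T\le4$, then $\D=\D_{lin}=\R_{split}=\R(\Gamma)$. In particular, $\D$ is a rational polytope and $d_{sym}$ is the value of a linear program.
\end{theo}

The proof uses a lemma proved in Appendix \ref{apxB}. Given $\T_1,\T_2,\T_3\subseteq\Omega$, let $J(\omega)=\{k:\omega\in\T_k\}$. For $B\subseteq[1:3]$, let $\chi_B(S)=1$ if some $\omega\in S$ has $J(\omega)\subseteq B$, and $\chi_B(S)=0$ otherwise. Let $\rho(S)=2$ if some $\omega\in S$ has $J(\omega)=\emptyset$. Otherwise, let $\rho(S)$ be the smaller of $2$ and the number of distinct singletons among the sets $J(\omega)$, $\omega\in S$. These functions are polymatroids, and $\rho$ comes from three lines in a plane.

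\begin{lem}\label{dom}
For every polymatroid $h$ on $\Omega$ there are $\alpha_B\ge0$ and $c\ge0$ such that
\[
h\le\sum_B\alpha_B\chi_B+c\rho,\qquad h(\T_k)=c+\sum_{B\ni k}\alpha_B\quad(k=1,2,3).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{lp}]
By (\ref{chain}), it suffices to show $\R(\Gamma)\subseteq\R_{split}$. Take a $\Gamma$-configuration with $\Omega=2^{[1:K]}$, and apply (F2) to $\sum_{i\in\N_j}h_i$ restricted to $\T_j$. By (\ref{c2}), there are vectors $b_{ij}\in\mathcal P(h_i)$, supported on $\T_j$, with total mass $h_i(\T_j)$ and with $\sum_{i\in\N_j}b_{ij}\le\lambda$.

Fix $i$ and apply Lemma \ref{dom} to $h_i$ and the listening sets of the receivers in $\mathcal O_i$, so that $J(A)=A\cap\mathcal O_i$. If there are fewer than three such receivers, add empty listening sets; the lemma forces all weights involving them to vanish. By (F2), for $j\in\mathcal O_i\cup\{i\}$ we can write
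\[
b_{ij}=\sum_Bb_j^B+b_j^\times,\qquad b_j^B\in\mathcal P(\alpha_B\chi_B),\quad b_j^\times\in\mathcal P(c\rho).
\]
The vector $b_j^B$ has mass at most $\alpha_B$ and is supported where $A\cap\mathcal O_i\subseteq B$. The vector $b_j^\times$ vanishes where $|A\cap\mathcal O_i|\ge2$, and has mass at most $c$ on each set $\{A:A\cap\mathcal O_i=\{k\}\}$.

For $k\in\mathcal O_i$, the vector $b_{ik}$ is supported on $\T_k$ and has mass $c+\sum_{B\ni k}\alpha_B$. So $b_k^B$ has mass exactly $\alpha_B$ when $k\in B$, and $b_k^\times$ has mass exactly $c$ on $\{A:A\cap\mathcal O_i=\{k\}\}$. For $j\in B\cup\{i\}$, define
\[
y^j_{i,B}(A)=b_j^B(A)+b_j^\times(A)\,\mathbf 1(A\cap\mathcal O_i=B),\qquad r_{i,B}=\sum_Ay^i_{i,B}(A).
\]
Then $\sum_By^j_{i,B}=b_{ij}$ and $\sum_Br_{i,B}=h_i(\T_i)\ge d_i$. For $k\in B$, the mass of $y^k_{i,B}$ is $\alpha_B+c\,\mathbf 1(|B|=1)$, which is at least $r_{i,B}$. All conditions of Definition \ref{split} hold.
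\end{proof}

\subsection{Networks That Encode Entropy Functions}\label{encode}
We next build networks that force functional dependencies within the signal of a single transmitter. Let $E$ be a finite set with $|E|\ge2$, and let $B_0\subseteq E$. Fix a list of \emph{rules} $(B,c)$, with $B\subseteq E$ and $c\in E\setminus B$. The network has the following users and cross links.
\begin{itemize}
\item There is a \emph{main user} $0$, with \emph{window} $B_0$.
\item For each $e\in E$ there is an \emph{anchor}, which belongs to group $e$ and has window $\{e\}$.
\item For each rule $(B,c)$ there is a \emph{rule user}, which belongs to group $c$ and has window $B\cup\{c\}$. Its receiver hears transmitter $0$.
\item For each user $j$ above and each $e$ outside its window, there are two new \emph{jammers} in group $e$. Both are heard by receiver $j$.
\item For each $e\in E$ there is a \emph{guard} $z_e$, whose receiver hears all members of group $e$.
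\end{itemize}
Every group has at least two members. For a probability vector $w$ on $E$ and $d_0\ge0$, let $\mathbf d(w,d_0)$ assign $d_0$ to the main user, $w(e)$ to each member of group $e$, and $1-w(e)$ to $z_e$. The next lemma is proved in Appendix \ref{apxC}.

\begin{lem}\label{gadget}
(a) Suppose that $f\in\mathcal C$ is a polymatroid on $E$ with $f(B_0)\ge d_0$ and $f(B_0|F)\le w(B_0\setminus F)$ for all $F\subseteq B_0$. Suppose also that $f(B\cup\{c\}|F)\le w(B\setminus F)$ for every rule $(B,c)$ and all $F\subseteq B$. Then $\mathbf d(w,d_0)\in\R(\mathcal C)$.

(b) In any configuration for $\mathbf d(w,d_0)$ with $\lambda>0$, the set $\Omega$ has a partition $(C_e)_{e\in E}$ with $\lambda(C_e)=w(e)$ and the following properties, where $C_F=\bigcup_{e\in F}C_e$. First, $\T_0\subseteq C_{B_0}$. Second, the user $u$ of a rule $(B,c)$ satisfies $C_c\subseteq\T_u\subseteq C_B\cup C_c$ and
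\begin{equation}\label{rule}
h_0(\T_u|S)\le\lambda\big((\T_u\cap C_B)\setminus S\big)\qquad\forall S\subseteq C_B.
\end{equation}
\end{lem}

A first application, proved in Appendix \ref{apxD}, shows that the degree bound in Theorem \ref{lp} is sharp for rate splitting.

\begin{prop}\label{five}
There is a network with $\Delta_T=5$ in which some point of $\D\cap\D_{lin}$ lies outside $\R_{split}$.
\end{prop}

Now let $x$ be a real function on the subsets of $[1:m]$ with $x(\emptyset)=0$. Write $\bar x=x([1:m])$ and $\sigma(x)=\sum_{A\ne\emptyset}(x(A)+\bar x)$. Call $x$ \emph{normalized} if $\sigma(x)=1$ and $0\le x(A)\le\bar x$ for all $A$. Every nonzero polymatroid has a normalized positive multiple.

\begin{theo}\label{univ}
For every $m$ one can construct a network and an affine map $\Phi$ with integer coefficients such that, for all normalized $x$,
\[
\Phi(x)\in\D\iff x\in\Ent,\qquad\qquad\Phi(x)\in\D_{lin}\iff x\in\Lambda.
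\]
\end{theo}

\begin{proof}
For each nonempty $A\subseteq[1:m]$, let $E$ contain three elements $e_A,e'_A,e''_A$, with weights $x(A)$, $x(A)$ and $\bar x-x(A)$, respectively. Put $e_*=e_{[1:m]}$, $B_0=\{e_*\}$ and $\Phi(x)=\mathbf d(w,\bar x)$. The rules are:
\begin{enumerate}
\item $(\{e'_A\},e_A)$ for all $A$;
\item $(\{e_A,e''_A\},e_*)$ for $A\ne[1:m]$;
\item $(\{e_A\},e_{\{k\}})$ for $|A|\ge2$ and $k\in A$;
\item $(\{e_{\{k\}}:k\in A\},e_A)$ for $|A|\ge2$.
\end{enumerate}
By Corollary \ref{main}, it suffices to show that $\Phi(x)\in\R(\mathcal C)$ if and only if $x\in\mathcal C$.

Let $x\in\mathcal C$. Attach the set $A$ to $e_A$ and $e'_A$, and attach $[1:m]$ to $e''_A$. Let $f(F)$ be the value of $x$ on the union of the sets attached to $F$. Then $f\in\mathcal C$, and $f(B\cup\{c\})=f(B)$ for every rule. For $B_0$ and for rules 1, 3 and 4, the inequality $f(B|F)\le w(B\setminus F)$ follows from subadditivity. For rule 2, its left side equals $\bar x$, $\bar x-x(A)$ or $0$ according as $F=\emptyset$, $F=\{e_A\}$ or $e''_A\in F$, so it holds there too. Lemma \ref{gadget}(a) applies.

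Conversely, take a $\mathcal C$-configuration for $\Phi(x)$ with $\lambda>0$, and put $f(F)=h_0(C_F)$. Then $f\in\mathcal C$ and $f(e_*)\ge\bar x$. By (\ref{rule}), $f(c|F)\le w(B\setminus F)$ for every rule $(B,c)$ and all $F\subseteq B$. Rule 1 with $F=\emptyset$ gives $f(e_A)\le x(A)$. Rule 2 with $F=\{e_A\}$ gives $\bar x\le f(e_A)+\bar x-x(A)$. Hence $f(e_A)=x(A)$ for all $A$. Rules 3 and 4 with $F=B$ now give
\[
f(\{e_{\{k\}}:k\in A\})=f(e_A)=x(A).
\]
So $x$ is a restriction of $f$, and $x\in\mathcal C$.
\end{proof}

To pass to the symmetric DoF, we clone users. For $\mathbf k\in\mathbb Z_{\ge0}^K$, let $\mathbf M^{(\mathbf k)}$ be the network with users $(i,s)$, $s\in[1:k_i]$, in which receiver $(j,t)$ hears transmitter $(i,s)$ exactly when $\mathbf M_{ij}=1$.

\begin{lem}\label{clone}
The tuple $(d,\dots,d)$ has a $\mathcal C$-configuration in $\mathbf M^{(\mathbf k)}$ if and only if $d\mathbf k$ has one in $\mathbf M$.
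\end{lem}

\begin{proof}
Given a configuration in $\mathbf M$, take $\T_{(j,t)}=\T_j$ and $h_{(i,s)}=h_i/k_i$. For the converse, take $h_i=\sum_sh_{(i,s)}$ and $\T_j=\bigcup_t\T_{(j,t)}$. Condition (\ref{c1}) is clear. With $f=\sum_{i\in\N_j}h_i$, each $T=\T_{(j,t)}$ satisfies $f(T|S)\le\lambda(T\setminus S)$ for all $S$. This property is preserved by unions, because $f(T\cup T'|S)=f(T|S)+f(T'|S\cup T)$. So (\ref{c2}) holds.
\end{proof}

\begin{corl}\label{hard}
\begin{enumerate}
\item There is a network whose DoF region is not a polytope.
\item There is a network in which $d_{sym}$ is strictly larger than the symmetric DoF of linear schemes.
\item No algorithm decides, given $\mathbf M$ and an integer $N$, whether $d_{sym}\ge1/N$.
\end{enumerate}
\end{corl}

\begin{proof}
Mat\'u\v s \cite{matus} proved that $\Ent$ is not polyhedral for four variables. If $\D$ were a polytope for the network of Theorem \ref{univ} with $m=4$, the normalized elements of $\Ent$ would form a polytope, and the cone would be polyhedral. This proves 1).

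Next, let $x\ne0$ be integer-valued with $0\le x(A)\le\bar x$ for all $A$. Put $N=\sigma(x)$ and $\mathbf k=N\Phi(x/N)$, a nonnegative integer vector. By Theorem \ref{univ}, Lemma \ref{clone} and Corollary \ref{main}, the network $\mathbf M^{(\mathbf k)}$ has $d_{sym}\ge1/N$ if and only if $x\in\Ent$. Likewise, its linear symmetric DoF is at least $1/N$ if and only if $x\in\Lambda$.

Every element of $\Lambda$ satisfies Ingleton's inequality \cite{ingleton}, which in information notation reads
\[
I(1;2)\le I(1;2|3)+I(1;2|4)+I(3;4).
\]
There is a standard entropic violation: let $U_3,U_4$ be independent fair bits, and let $U_1,U_2$ be their maximum and minimum. The right side is then zero and the left side is positive. Since $\Ent$ is a convex cone with nonempty interior, it contains an integer point that violates the inequality. This proves 2).

Yashfe \cite[Theorem 1.1]{yashfe} proved that no algorithm decides, given $m$ and an integer-valued $x$, whether $x\in\Ent$. The inputs excluded above are trivial to decide, and $\mathbf M^{(\mathbf k)}$ and $N$ are computable from $x$. This proves 3), which is the only statement that depends on \cite{yashfe}.
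\end{proof}

\section{Concluding Remarks and Future Directions}\label{conc}
We have determined the DoF region of the fast fading model of \cite{na} for every topology, both for general codes and for linear schemes. The description is a linear program when $\Delta_T\le4$. In general it involves the almost entropic cone, and Theorem \ref{univ} shows that any exact description must also describe that cone.

Several questions remain. We do not know the smallest transmitter degree at which nonlinear codes help, since Proposition \ref{five} only rules out rate splitting at degree five. Corollary \ref{hard} also leaves open whether $d_{sym}$ can be approximated by an algorithm to any given accuracy; a similar question about the almost entropic cone is raised in \cite{kt}. Finally, Lemma \ref{formula} uses a new gain in every slot, so our converse does not apply to longer coherence times.

\appendices
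\section{Proof of Lemma \ref{formula}}\label{apxA}
The case $I=\emptyset$ is trivial. Write $X=X_I^n$, $Y=Y^n$ and $\mathbf g[t]=(g_i[t])_{i\in I}$. All implied constants depend only on $K$ and $f_G$.

\emph{Upper bound.} Let $a^*$ attain $F_I$, and let $D$ consist of $a^*$ and the cells $Q_{a^*}(X_i^n)$, $i\in I$. Comparing the law of $D$ with the probability mass function $(L+1)^{-n}\prod_ip_i(Q_i)$ gives
\[
H(D)\le n\log(L+1)+\E\sum_i\imath_i(a^*).
\]
Let $c_i[t]$ be a corner of the square that $D$ specifies for $X_i[t]$, with $c_i[t]=0$ if $a^*_t=0$. In both cases,
\[
|X_i[t]-c_i[t]|^2\le4^{L-a_t^*}\big(2+4^{-L}|X_i[t]|^2\big).
\]
Put $s_t=\sum_i\E[2+4^{-L}|X_i[t]|^2\mid D]$. The power constraint gives $\sum_t\E s_t\le3Kn$. By the Gaussian entropy bound and the Cauchy--Schwarz and Jensen inequalities,
\begin{align*}
I(X;Y|\G,D)&\le\sum_t\E\log\big(1+\|\mathbf g[t]\|^24^{L-a_t^*}s_t\big)\\
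&\le2\E(nL-|a^*|)+n\log(1+K\E|g|^2)+n\log(1+3K).
\end{align*}
Since $I(X;Y|\G)\le H(D)+I(X;Y|\G,D)$, we obtain $I(X;Y|\G)\le\E F_I+n\log(L+1)+O(n)$.

\emph{Lower bound.} Call a gain $g$ \emph{bad} if $f_G(g)>\beta$, and let $\eta(\beta)$ be the probability of this event. Then $\eta(\beta)\to0$ as $\beta\to\infty$. Take $\beta\ge1$ with $\eta(\beta)\le\frac12$. Let $\xi$ record which gains are bad, and let $\nu$ be the number of slots that contain a bad gain. Given $\xi$, the gains are independent, and each good gain has density at most $2\beta$.

Let $X'$ be an independent copy of $X$, and put $z_t=\sum_ig_i[t](X_i[t]-X'_i[t])$. Let $\varphi$ be the density of the noise vector $Z$. The conditional density of the output, evaluated at the actual output, is $\E_{X'}\varphi(z+Z)$. Also,
\[
\E_Z\varphi(z+Z)=(2\pi)^{-n}\prod_te^{-|z_t|^2/2}.
\]
Jensen's inequality, applied conditionally on $(X,\xi)$, therefore gives
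\begin{equation}\label{jensen}
I(X;Y|\G)\ge-\E\log\E\Big[\prod_te^{-|z_t|^2/2}\,\Big|\,X,\xi\Big]-n\log\frac e2.
\end{equation}

Fix $X$ and $X'$, and let $\Delta_t=\max_i|X_i[t]-X'_i[t]|$. Let $a_t$ be the largest $\ell\in[1:L]$ with $\Delta_t<2^{L-\ell}$, or $0$ if there is none. If $a_t<L$, then $\Delta_t\ge2^{L-a_t-1}$. In a slot with no bad gain, $z_t$ then has density at most $2\beta/\Delta_t^2$, so that
\[
\E\big[e^{-|z_t|^2/2}\,\big|\,X,X',\xi\big]\le\frac{4\pi\beta}{\Delta_t^2}\le16\pi\beta\,4^{-(L-a_t)}.
\]
The final bound holds trivially if $a_t=L$. In a slot with a bad gain, it holds trivially after multiplication by $4^L$.

For a cell $Q$ of resolution $a$, let $Q^+$ be the union of the at most $9^n$ cells that equal or touch it in every coordinate. By the choice of $a$, the $i$-th codeword of $X'$ lies in $Q_a(X_i^n)^+$ for every $i$. Put
\[
\kappa_i=\max_a\frac{p_i(Q_a(X_i^n)^+)}{p_i(Q_a(X_i^n))}.
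\]
Using independence across slots and users, and summing over the possible $a$, we bound the inner expectation in (\ref{jensen}) by
\[
(16\pi\beta)^n4^{L\nu}\sum_a4^{-(nL-|a|)}\prod_ip_i\big(Q_a(X_i^n)^+\big)\le\big(16\pi\beta(L+1)\big)^n4^{L\nu}\,2^{-F_I}\prod_i\kappa_i.
\]
Each cell lies in at most $9^n$ of the sets $Q^+$, so $\E\kappa_i\le\sum_a\sum_Qp_i(Q^+)\le(9(L+1))^n$. Moreover, $\E\nu\le Kn\eta(\beta)$. Substituting into (\ref{jensen}) and using Jensen's inequality once more,
\[
I(X;Y|\G)\ge\E F_I-n\big[\log\beta+(K+1)\log(L+1)+2KL\eta(\beta)+O(1)\big].
\]
With $\beta=L$ for large $L$, the bracket is $o(L)$. \hfill$\square$

\section{Proof of Lemma \ref{dom}}\label{apxB}
For $C\subseteq[1:3]$, let $\T_C=\bigcap_{k\in C}\T_k$, with $\T_\emptyset=\Omega$. Let $f(S)=h(S|\T_{123})$. We use information notation for $f$, with the index $k$ standing for the set $\T_k$. The quantity $t=I(k;l)-I(k;l|m)$ is the same for all orderings $(k,l,m)$ of $(1,2,3)$. Put $t^+=\max(t,0)$, $c=t^+-t$, and
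\begin{align*}
\alpha_\emptyset&=h(\Omega|\T_1\cup\T_2\cup\T_3),&\alpha_k&=f(\T_k|\T_l\cup\T_m),\\
\alpha_{kl}&=I(k;l)-t^+=\min\{I(k;l),I(k;l|m)\},&\alpha_{123}&=h(\T_{123})+t^+.
\end{align*}
All these weights are nonnegative. Expanding the definitions gives
\begin{align}
f(\T_k)&=\alpha_k+\alpha_{kl}+\alpha_{km}+t^++c,\nonumber\\
f(\T_k\cup\T_l)&=\alpha_k+\alpha_l+\alpha_{12}+\alpha_{13}+\alpha_{23}+t^++2c,\label{ident}\\
f(\T_1\cup\T_2\cup\T_3)&=f(\T_k\cup\T_l)+\alpha_m.\nonumber
\end{align}
The first identity is the required formula for $h(\T_k)$.

Now let $S\ne\emptyset$, and let $\mathcal A$ be the family of minimal sets among the $J(\omega)$, $\omega\in S$. Then $S\subseteq U:=\bigcup_{C\in\mathcal A}\T_C$, and $h(U)=h(\T_{123})+f(U)$. It suffices to show that $f(U)\le\phi$, where
\[
\phi=\sum_B\alpha_B\chi_B(S)+c\rho(S)-h(\T_{123}).
\]
The number $\phi$ depends only on $\mathcal A$. Up to symmetry, the cases are as follows.
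\begin{itemize}
\item $\mathcal A=\{\emptyset\}$, or $\mathcal A$ consists of singletons. Equality holds by (\ref{ident}).
\item $\mathcal A=\{123\}$. Here $f(U)=0\le t^+=\phi$.
\item $\mathcal A=\{12\}$. Submodularity gives $f(\T_{12})\le I(1;2)=\phi$.
\item $\mathcal A=\{12,13\}$. Here $\phi=\min\{I(1;2)+I(1;3),\,I(1;2,3)\}$. The first term bounds $f(U)$ by subadditivity. The second does so because $U=\T_1\cap(\T_2\cup\T_3)$.
\item $\mathcal A=\{1,23\}$. Here $\phi=f(\T_1)+\alpha_{23}$, and $f(\T_{23}|\T_1)$ is at most both $I(2;3)$ and $I(2;3|1)$.
\item $\mathcal A=\{12,13,23\}$. If $t\le0$, then $\phi=I(1;2)+I(1;3)+I(2;3)$ and subadditivity applies. If $t>0$, then $c=0$ and $\phi=f(\T_1\cup\T_2\cup\T_3)-\alpha_1-\alpha_2-\alpha_3$. Since $U$ lies in the union of any two of the $\T_k$,
\[
f(\T_1\cup\T_2\cup\T_3|U)=f(\T_1|U)+f(\T_2|U\cup\T_1)+f(\T_3|\T_1\cup\T_2)\ge\alpha_1+\alpha_2+\alpha_3,
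\]
which gives $f(U)\le\phi$. \hfill$\square$
\end{itemize}

\section{Proof of Lemma \ref{gadget}}\label{apxC}
(a) Take $\Omega=E$, $\lambda=w$ and $h_0=f$. Each member of group $e$ uses the polymatroid $S\mapsto w(S\cap\{e\})$, and the guard $z_e$ uses $S\mapsto w(S\setminus\{e\})$. A user with a window listens to its window, a jammer in group $e$ listens to $\{e\}$, and $z_e$ listens to $E\setminus\{e\}$. Condition (\ref{c1}) is clear.

The only interference with nonzero value on a listening set is that of user $0$ at the rule users. For a rule $(B,c)$, condition (\ref{c2}) reads $f(B\cup\{c\}|S)\le w(B\setminus S)$. This is the hypothesis if $c\notin S$, and follows from it by submodularity if $c\in S$. At receiver $0$, condition (\ref{c2}) is the hypothesis on $B_0$. At all other receivers it holds with equality.

(b) Let $Z_e=\T_{z_e}$, $C_e=\Omega\setminus Z_e$ and $\gamma_e=w(e)-\lambda(C_e)$. Conditions (\ref{c1}) and (\ref{c2}) at $z_e$, with $S=\emptyset$, give $\sum_ah_a(Z_e)\le\gamma_e$, where $a$ ranges over group $e$. In particular, $\gamma_e\ge0$. On the other hand, (\ref{c3}) gives
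\[
h_a(Z_e)\ge w(e)-\lambda(\T_a\cap C_e)\ge\gamma_e.
\]
The group has at least two members, so $\gamma_e=0$, $h_a(Z_e)=0$ and $C_e\subseteq\T_a$. Using (\ref{c3}) again, for every $T\subseteq\Omega$,
\[
h_a(T|Z_e)=h_a(T\cup Z_e)\ge w(e)-\lambda(C_e\setminus T)=\lambda(T\cap C_e).
\]
If receiver $j$ hears two jammers of group $e$, then (\ref{c2}) with $S=Z_e$ gives $2\lambda(\T_j\cap C_e)\le\lambda(\T_j\cap C_e)$. Hence $\T_j\cap C_e=\emptyset$.

Applied to the anchors, this shows that the $C_e$ are disjoint. Their total weight is one, so they partition $\Omega$. It follows that every user with window $F$ listens within $C_F$.

Finally, let $u$ be the user of a rule $(B,c)$ and let $S\subseteq C_B$. Then $S\subseteq Z_c$, so $h_u(S)=0$ and $h_u(\T_u|S)\ge w(c)=\lambda(C_c)$. Subtracting this from (\ref{c2}) at $u$ gives (\ref{rule}). \hfill$\square$

\section{Proof of Proposition \ref{five}}\label{apxD}
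Take $E=[1:6]$, $w\equiv\frac16$, $B_0=\{1,2,3\}$ and $d_0=\frac12$, with the four rules
\[
(\{1,4\},2),\qquad(\{3,5\},1),\qquad(\{2,6\},3),\qquad(\{4,5\},6).
\]
Transmitter $0$ has degree five, and all others have degree at most three. Let $v_1,v_2,v_3$ be a basis, and put $v_4=v_1+v_2$, $v_5=v_1+v_3$ and $v_6=v_2-v_3$. Over both $\mathbb C$ and $\mathbb F_2$, one sixth of the rank function of these vectors satisfies Lemma \ref{gadget}(a). So $\mathbf d(w,d_0)\in\D\cap\D_{lin}$.

By (\ref{chain}), it remains to exclude a $\Cov$-configuration. Suppose one exists, with $\lambda>0$, and multiply $\lambda$ and $h=h_0$ by $6$. Write $h(S)=\mu(P(S))$ with $P(S)=\bigcup_{\omega\in S}P_\omega$. Let $T_k$ be the listening set of the $k$-th rule user, and let $V_k=P(T_k)$. By (\ref{c3}) and Lemma \ref{gadget}(b),
\begin{equation}\label{own}
h(S)\ge\lambda(S\cap C_{B_0})\qquad\forall S\subseteq\Omega.
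\end{equation}
For the first rule, (\ref{own}) and (\ref{rule}) give
\[
\lambda(T_1\cap C_1)+1\le h(T_1)\le\lambda(T_1\cap C_1)+\lambda(T_1\cap C_4).
\]
Hence $C_4\subseteq T_1$ and $h(T_1)=\lambda(T_1\cap C_{B_0})$. In the same way, $h(T_k)=\lambda(T_k\cap C_{B_0})$ for $k=2,3$.

Consider the pairwise disjoint sets $W_1=V_1\setminus V_2$, $W_2=V_2\setminus V_3$ and $W_3=V_3\setminus V_1$. Since $C_2\subseteq T_1\setminus T_2$, inequality (\ref{own}) gives
\[
\mu(W_1)=h(T_1\cup T_2)-h(T_2)\ge1.
\]
By (\ref{rule}) with $S=C_1\cup C_4$, and because $C_1\subseteq T_2$, we have $V_1\subseteq V_2\cup P(C_4)$. So $W_1\subseteq P(C_4)$. Cyclically, $W_2\subseteq P(C_5)$ and $W_3\subseteq P(C_6)$, and both have weight at least one.

Now consider the fourth rule. Since $C_6\subseteq T_4$, we have $W_3\subseteq V_4$. The set $P(C_4)\subseteq V_1$ misses $W_3$, so (\ref{rule}) with $S=C_4$ gives $1\le\lambda(T_4\cap C_5)$. Thus $C_5\subseteq T_4$, and $\mu(V_4)\ge2$. With $S=\emptyset$, (\ref{rule}) reads
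\[
\mu(V_4)\le1+\lambda(T_4\cap C_4)\le2.
\]
This forces $C_4\subseteq T_4$. But then $V_4\supseteq W_1\cup W_2\cup W_3$ has weight at least three, a contradiction. \hfill$\square$

\end{document}
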